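# Necessary and Sufficient Conditions in the Large-Sample Theory of Non-Stationary Source Separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** NSS-JD estimates an unmixing matrix by jointly diagonalizing the covariance matrices of $K$ blocks of length $s$. Bachoc, Muehlmann, Nordhausen and Virta proved that it is consistent and asymptotically normal when $s$ is fixed and the sources are Gaussian, finitely dependent and have well separated variances. We remove these four restrictions and obtain conditions that are both necessary and sufficient. For non-degenerate, weakly dependent sources with eight moments, and for arbitrary sequences $K$ and $s$, the estimator is consistent if and only if $s\sqrt K\,h_{ab}\to\infty$ for every pair of sources, where $h_{ab}$ is an explicit separation index. Under a triangle condition, which is automatic for Gaussian sources, limiting normality holds throughout this range, with a separate rate for each pair. The index can be negative for light-tailed sources, and NSS-JD then fails even if the variances are well separated. For separated Gaussian sources with arbitrary serial dependence, two norms of the covariance matrix decide exactly when consistency and limiting normality hold.

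## 1 Introduction

In blind source separation (BSS), an observed $p$-variate series is modelled as
$$X_t=AZ_t,\qquad t=1,\dots,T, \tag{1}$$
where $A$ is an unknown invertible matrix and the components of $Z_t$ are latent sources. The aim is to estimate $A^{-1}$. Non-stationary source separation (NSS) does this by exploiting changes in the source variances (Choi and Cichocki, 2000; Pham and Cardoso, 2001). A standard NSS method, NSS-JD, cuts the series into $K$ blocks of length $s$, whitens it, and jointly diagonalizes the covariance matrices of the blocks.

The large-sample theory of NSS-JD is due to Bachoc et al. (2024). They prove consistency and limiting normality at rate $\sqrt K$, for fixed $s$ and independent, finitely dependent Gaussian sources whose variances differ by a fixed amount in a positive fraction of the blocks. They propose elliptical sources and exponentially decaying dependence as extensions, and study the block length by simulation. We know of no later limit theorem for this estimator.

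Related questions have been studied for other procedures. Koldovský et al. (2009) separate piecewise stationary non-Gaussian sources, Miettinen et al. (2015) derive limiting distributions for fourth-moment methods, and Lietzén et al. (2021) allow long memory in a stationary BSS model. Bi et al. (2026) study the sample complexity of separation from several environments. Paindaveine et al. (2020) treat principal components with vanishing eigenvalue gaps.

In this work we leave the estimator unchanged and determine when it works. Each pair of sources has a separation index $h_{ab}$, which is the mean squared difference of their block variances plus a term of order $1/s$. We show that the threshold for consistency is $h_{ab}\gg 1/(s\sqrt K)$ and that, above it, the error for the pair $(a,b)$ is asymptotically normal on the scale
$$\frac{1}{\sqrt{Th_{ab}}}+\frac{1}{s\sqrt K\,h_{ab}}.$$
This covers non-Gaussian sources and every regime from fixed $s$ to fixed $K$. Examples show that the accompanying moment, non-degeneracy and triangle conditions cannot be dropped. For Gaussian sources we also find the exact amount of serial dependence that the estimator tolerates.

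A Taylor expansion with a uniformly invertible Hessian is not available here, since the $h_{ab}$ may vanish at different speeds. Our proofs use an exact formula for the expected criterion, together with a bound in which the noise for each pair scales with that pair's own separation. The probabilistic tools are known ones: the dependence measure of Wu (2005), the cumulant method for locally dependent sums (Janson, 1988), and the second order Poincaré inequality of Chatterjee (2009), which Nourdin et al. (2009) applied to functionals of stationary Gaussian processes.

Section 2 introduces the model and the estimator. Section 3 states the assumptions and results, Section 4 gives examples, and Section 5 concludes. The proofs are in the appendices.

## 2 Non-stationary source separation

### 2.1 NSS model

We consider (1) with fixed $p\ge2$ and $T=Ks$, $s\ge2$. Limits are taken along an arbitrary sequence of models with $T\to\infty$, in which $K$, $s$, $A$ and the law of $Z$ may all vary. Constants, including those implicit in $\lesssim$ and $\asymp$, are uniform along the sequence. The Euclidean and Frobenius norms are written $\|\cdot\|$, the operator norm $\|\cdot\|_{\rm op}$ and the $L^q$ norm $\|\cdot\|_q$.

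Let $\mathcal B_i=\{s(i-1)+1,\dots,si\}$ be the $i$th block, and write $\langle x_i\rangle=K^{-1}\sum_{i=1}^Kx_i$ for an average over blocks. For $t\in\mathcal B_i$, let $Y_t=Z_t-\bar Z_i$, where $\bar Z_i$ is the sample mean of the block. Let $Y^{(a)}\in\mathbb R^T$ be the $a$th component series of $Y$, and put
$$\hat C_i=\frac1s\sum_{t\in\mathcal B_i}Y_tY_t',\qquad C_i=\mathbb E\hat C_i,\qquad \bar C=\langle\hat C_i\rangle .$$
Under Condition 1 below, $C_i=\operatorname{diag}(c_{i,1},\dots,c_{i,p})$. As in Bachoc et al. (2024), the sources are scaled so that $\langle C_i\rangle=I_p$.

### 2.2 NSS-JD estimate of the unmixing matrix

The observed block covariance matrices are $\hat C_{X,i}=A\hat C_iA'$, with average $\bar C_X$. The NSS-JD estimate is $\hat W=\hat U_X\bar C_X^{-1/2}$, where $\hat U_X$ is any measurable maximizer, over orthogonal $U$, of
$$\big\langle\|\operatorname{diag}(U\bar C_X^{-1/2}\hat C_{X,i}\bar C_X^{-1/2}U')\|^2\big\rangle .$$
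We set $\hat W=0$ if $\bar C_X$ is singular.

Let $\hat G$ be a signed permutation matrix minimizing $\|\hat G\hat WA-I_p\|$, and put
$$\hat V=\hat G\hat WA.$$
The estimator is *consistent* if $\hat V\to I_p$ in probability. A sequence of random vectors or matrices is *asymptotically normal* if the Prokhorov distance between its law and $\mathcal N(0,\Sigma_T)$ tends to zero for some bounded sequence of covariance matrices $\Sigma_T$.

## 3 Large-sample properties of NSS-JD

### 3.1 Assumptions

**Condition 1.** For every $a$, $\;\mathbb E(Y^{(a)}\mid Y^{(b)},\,b\ne a)=0$.

This holds for independent sources whose means are constant within blocks. It also allows sources that share a random volatility, in the spirit of Kawanabe and Müller (2005). In the Gaussian case it says that the $Y^{(a)}$ are centered and independent.

**Condition 2.** One of the following holds.

(a) Each $Z_t$ is a function of independent random elements $(\varepsilon_k)_{k\in\mathbb Z}$, and the variables $\|Z_t-\mathbb EZ_t\|^8$ are uniformly integrable over $t$ and $T$. Moreover, $\|D_kZ_t\|_8\le\vartheta_{t-k}$ for a fixed summable sequence $\vartheta$. Here $D_k$ denotes the change caused by replacing $\varepsilon_k$ with an independent copy.

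(b) $Z$ is Gaussian and $\|\operatorname{Cov}(Z_t,Z_u)\|\le\rho_{|t-u|}$ for a fixed square-summable sequence $\rho$.

Part (a) covers time-varying linear processes with summable coefficients, and many nonlinear processes. Part (b) is the condition of Breuer and Major (1983); see Bardet and Surgailis (2013) for non-stationary arrays. It permits covariances that are not summable.

For $a\neq b$, define
$$\mu_{ab}=\big\langle\mathbb E[\hat C_{i,aa}(\hat C_{i,aa}-\hat C_{i,bb})-2\hat C_{i,ab}^2]\big\rangle$$
and the *separation index*
$$h_{ab}=\mu_{ab}+\mu_{ba}=\big\langle\mathbb E[(\hat C_{i,aa}-\hat C_{i,bb})^2-4\hat C_{i,ab}^2]\big\rangle,\qquad h_*=\min_{a\ne b}h_{ab}.$$
Let $\Delta_{ab}^2=\langle(c_{i,a}-c_{i,b})^2\rangle$. Under Conditions 1 and 2 we have $h_{ab}=\Delta_{ab}^2+O(1/s)$, by Lemma 10. For independent sources, writing fourth moments in terms of cumulants gives
$$h_{ab}=\Delta_{ab}^2+\frac2{s^2}\big\langle\|\Gamma_i^{(a)}-\Gamma_i^{(b)}\|^2\big\rangle+\kappa_a+\kappa_b. \tag{2}$$
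Here $\Gamma_i^{(a)}$ is the covariance matrix of $(Y_t^{(a)})_{t\in\mathcal B_i}$, and
$$\kappa_a=\frac1{s^2}\Big\langle\sum_{t,u\in\mathcal B_i}\operatorname{cum}(Y_t^{(a)},Y_t^{(a)},Y_u^{(a)},Y_u^{(a)})\Big\rangle .$$
For Gaussian sources $\kappa_a=0$, and $4h_{ab}$ is the Hessian coefficient found by Bachoc et al. (2024). The term $\kappa_a+\kappa_b$ is familiar from pairwise stability conditions in independent component analysis (Cardoso and Laheld, 1996).

**Condition 3.** One of the following holds.

(a) $K\ge2$ and $Z_t=\tilde Z_t+\nu_t$, where the $\nu_t^{(a)}$ are centered, mutually independent, independent of $\tilde Z$, and have variances bounded away from zero.

(b) $Z$ is Gaussian and $K\to\infty$.

This non-degeneracy condition is used only for lower bounds. In (a), $\tilde Z=0$ is allowed.

**Condition 4.** For all distinct $a,b,k$, $\;h_{ab}\lesssim h_{ak}+h_{kb}$.

This triangle condition is used only for limiting normality. It is empty if $p=2$. By (2), it holds for independent sources with all $\kappa_a\ge0$, including Gaussian sources and block-wise Gaussian scale mixtures. Since $h_{ab}=\Delta_{ab}^2+O(1/s)$, it also holds eventually whenever $\liminf s\,h_*>0$.

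### 3.2 Consistency and limiting normality

**Theorem 5.** *Assume Conditions 1 and 2.*

1. *If $s\sqrt K\,h_*\to\infty$, then NSS-JD is consistent.*
2. *If $s\sqrt K\,h_*\to-\infty$, then $\|\hat V-I_p\|^2\ge\frac12-o_p(1)$.*
3. *Under Condition 3, NSS-JD is consistent if and only if $s\sqrt K\,h_*\to\infty$.*

The limiting distribution is described by the centered random matrix $L$ with entries
$$L_{aa}=-\tfrac12(\bar C_{aa}-1),\qquad L_{ab}=\frac{\ell_{ab}}{h_{ab}},\qquad \ell_{ab}=\big\langle\hat C_{i,ab}(\hat C_{i,aa}-\hat C_{i,bb}-\mu_{ab})\big\rangle\quad(a\ne b).$$

**Theorem 6.** *Assume Conditions 1, 2 and 4, and $s\sqrt K\,h_*\to\infty$. Put*
$$r_{ab}=\frac1{\sqrt{Th_{ab}}}+\frac1{s\sqrt K\,h_{ab}}\quad(a\ne b),\qquad r_{aa}=\max_{b\ne a}r_{ab}.$$
*Then $(\hat V-I_p)_{ab}=L_{ab}+o_p(r_{ab})$ for all $a,b$. The matrix with entries $(\hat V-I_p)_{ab}/r_{ab}$ is asymptotically normal, with the covariance matrix of $(L_{ab}/r_{ab})_{a,b}$. If Condition 3(a) holds with Gaussian $\nu$, then $\operatorname{Var}L_{ab}\asymp r_{ab}^2$ for $a\ne b$.*

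In particular, Conditions 1 and 2 and $\liminf h_*>0$ make $\sqrt T(\hat V-I_p)$ asymptotically normal, whatever the block length. The assumptions of Bachoc et al. (2024) imply Conditions 1 and 2(b) and $\liminf\Delta_{ab}>0$. By (2), their consistency and normality theorems are therefore special cases. For Gaussian sources satisfying Conditions 1 and 2 with $K\to\infty$, the estimator is asymptotically normal whenever it is consistent.

We next drop Condition 2. Let $\Gamma$ be the $pT\times pT$ covariance matrix of $(Y_1,\dots,Y_T)$.

**Theorem 7.** *Let $Z$ be Gaussian and satisfy Condition 1, with the $c_{i,a}$ bounded and $\liminf h_*>0$.*

1. *NSS-JD is consistent if and only if $\|\Gamma\|=o(T)$. In that case $\hat V-I_p=L+o_p(\|\Gamma\|/T)$.*
2. *For any positive sequence $v\to0$, $(\hat V-I_p)/v$ is asymptotically normal if and only if $\|\Gamma\|=O(Tv)$ and $\|\Gamma\|_{\rm op}=o(Tv)$.*

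For fixed block length, the dependence and the separation can be characterized together.

**Corollary 8.** *Let $s$ be fixed, and let $Z$ be Gaussian and satisfy Condition 1. Suppose that the $c_{i,a}$ are bounded and that the smallest eigenvalue of $\operatorname{Cov}(Z_1,\dots,Z_T)$ is bounded away from zero. Then $\sqrt K(\hat V-I_p)$ is asymptotically normal if and only if*
$$\|\Gamma\|^2=O(K),\qquad\|\Gamma\|_{\rm op}=o(\sqrt K),\qquad\liminf h_*>0 .$$

## 4 Examples

Suppose that all the variables $Z_t^{(a)}$ are independent, that source $a$ is identically distributed within each block, and that it has excess kurtosis $\gamma_a$. Then
$$\operatorname{Var}\hat C_{i,aa}=c_{i,a}^2\Big(\frac2{s-1}+\frac{\gamma_a}s\Big),\qquad\mathbb E\hat C_{i,ab}^2=\frac{c_{i,a}c_{i,b}}{s-1},$$
and so
$$h_{ab}=\frac{s+1}{s-1}\Delta_{ab}^2+\frac{\gamma_a\langle c_{i,a}^2\rangle+\gamma_b\langle c_{i,b}^2\rangle}{s}. \tag{3}$$

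**Light tails.** Take $p=2$, $s=10$, $K$ even, and uniform sources, so that $\gamma_a=-6/5$. Let $(c_{i,1},c_{i,2})$ alternate between $(1.2,0.8)$ and $(0.8,1.2)$. Every assumption of Bachoc et al. (2024) other than Gaussianity holds. Yet (3) gives $h_{12}=0.16\cdot\frac{11}9-0.2496<0$, so NSS-JD is inconsistent. For fixed $s$, Gaussianity is thus more than a technical convenience. The failure disappears if $s\to\infty$ and the $\Delta_{ab}$ stay away from zero.

**Condition 3 is needed.** Take $p=2$ and $s=4$. In block $i$, let the sources be $\sqrt{c_{i,1}}\,(1,1,-1,-1)$ and $\sqrt{c_{i,2}}\,(1,-1,1,-1)$, multiplied by independent random signs. Then $\hat C_i=C_i$, and recovery is exact whenever $h_{12}=\Delta_{12}^2>0$, however small this is.

The last two examples use notation from the appendices.

**Condition 4 is needed.** Take $p=3$, fixed $s$, and independent i.i.d. sources, each the sum of a non-degenerate Gaussian variable and an independent bounded one. Let $\gamma_1=\gamma_3=1$ and $\gamma_2=-1+K^{-2/5}$. Then $h_{13}\asymp1$ and $h_{21}=h_{23}\asymp K^{-2/5}$, so NSS-JD is consistent.

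Lemma 14(i) gives $w_{13}(\hat U)=O_p(K^{-1/2})$, whence $\hat V_{21}\hat V_{23}=O_p(K^{-1/4})$. This is negligible compared with $r_{21}r_{23}\asymp K^{-1/5}$. By Lemma 11(iii), the conclusion of Theorem 6 would give both $\hat V_{21}/r_{21}$ and $\hat V_{23}/r_{23}$ non-degenerate normal limits along a subsequence. Their product could then not tend to zero.

**No moment of order below eight suffices in Theorem 5.** Take $p=s=2$ and independent i.i.d. sources. Let the first be symmetric, with $\gamma_1=0$ and $\mathbb P(|Z_t^{(1)}|>x)\sim c_0x^{-\alpha}$, where $4<\alpha<8$. Let the second be bounded, with $\gamma_2=K^{-b}$, where $1-4/\alpha<b<1/2$. Then $\sqrt Kh_{12}\to\infty$.

Whitening and the terms of finite variance contribute $O_p(K^{-1/2})$ to the empirical index $\hat h_{12}$ of (9), so
$$\hat h_{12}=h_{12}+\langle\hat C_{i,11}^2-\mathbb E\hat C_{i,11}^2\rangle+O_p(K^{-1/2}).$$
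Thus $K^{1-4/\alpha}\hat h_{12}$ converges to a centered stable law of index $\alpha/4$, which is negative with positive probability. At a rotation by $\phi$, the criterion equals a constant plus $\hat g_{12}\sin4\phi+\frac14\hat h_{12}\cos4\phi$. When $\hat h_{12}<0$, its maximizers are at least $\pi/8$ away from every multiple of $\pi/2$. Hence NSS-JD is inconsistent.

## 5 Conclusion

The index $h_{ab}$ determines both whether NSS-JD works and how fast it converges. It also describes the trade-off in the block length. Long blocks can reduce $\Delta_{ab}$ by averaging out changes in variance. Short blocks inflate the term $1/(\sqrt{sT}\,h_{ab})$ in the rate, and with light tails they can make $h_{ab}$ negative.

Some cases remain open. We have not identified the limiting law when Condition 4 fails, or the exact separation threshold for Gaussian sources with $\|\Gamma\|^2/T\to\infty$. Fewer than eight moments may suffice when $h_*$ stays away from zero. The dimension $p$ has been fixed throughout.

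## Appendix A. Setting and notation

Appendix B gives limit theorems for block averages. Appendices C and D prove Theorems 5 and 6, and Appendix E proves Theorem 7 and Corollary 8.

Condition 1 is assumed from now on. It makes $\mathbb EZ_t$ constant within blocks, so we may take $\mathbb EZ_t=0$. It also implies
$$\mathbb E(\hat C_{i,ab}\hat C_{j,kl})=0\quad\text{if some index occurs exactly once among }a,b,k,l. \tag{4}$$
Write
$$E_i=\hat C_i-C_i,\quad \bar E=\bar C-I_p,\quad R=\bar C^{-1/2},\quad S_i=R\hat C_iR,\quad N_i=S_i-C_i.$$
The matrix $O=\bar C_X^{-1/2}A\bar C^{1/2}$ is orthogonal, and the whitened observed matrices are $OS_iO'$. Hence $\hat V=\hat UR$, where $\hat U=\hat G\hat U_XO$ maximizes
$$F(U)=\big\langle\|\operatorname{diag}(US_iU')\|^2\big\rangle .$$

We analyse $F$ under the following property.

**(H)** There are positive sequences $\tau\to0$ and $\eta$, with $\tau^2\le\eta\le\tau$, such that $c_{i,a}\lesssim1$, $\langle\mathbb E\|E_i\|^2\rangle\lesssim\eta^2/\tau^2$, and
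$$\langle x_iE_i\rangle=O_p\big(\tau\langle x_i^2\rangle^{1/2}+\eta\big),\qquad\langle E_i\otimes E_i-\mathbb E(E_i\otimes E_i)\rangle=O_p(\eta)$$
for every bounded deterministic array $(x_i)$.

Under (H), $h_{ab}=\Delta_{ab}^2+O(\eta^2/\tau^2)$ and $|\mu_{ab}|\lesssim\Delta_{ab}+\eta^2/\tau^2$. Put $\sigma_{ab}=\tau(h_{ab}^+)^{1/2}+\eta$, where $x^\pm=\max(\pm x,0)$. It follows that
$$\sigma_{ab}\asymp\tau\Delta_{ab}+\eta,\qquad\tau|\mu_{ab}|\lesssim\sigma_{ab},\qquad\sigma_{ak}\lesssim\sigma_{ab}+\sigma_{bk}. \tag{5}$$

A *block statistic* is a variable
$$\Phi=\langle B_i\cdot E_i+Q(E_i)\rangle,$$
where the $B_i$ are bounded deterministic matrices, $Q$ is a quadratic form with bounded coefficients, and the dot is the Frobenius inner product. Two examples are
$$\ell_{ab}=\langle(c_{i,a}-c_{i,b}-\mu_{ab})E_{i,ab}\rangle+\langle E_{i,ab}(E_{i,aa}-E_{i,bb})\rangle \tag{6}$$
and, up to an additive constant,
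$$\chi_{ab}=\langle(\hat C_{i,aa}-\hat C_{i,bb})^2-4\hat C_{i,ab}^2\rangle-2\mu_{ab}\bar E_{aa}-2\mu_{ba}\bar E_{bb}.$$
Their means are $0$ and $h_{ab}$. By (5), both satisfy $\tau\langle\|B_i\|^2\rangle^{1/2}\lesssim\sigma_{ab}$.

Finally, $Y_{[i]}\in\mathbb R^{ps}$ denotes the $i$th block of $Y$, and $M_{[ij]}$ denotes the corresponding block of a $pT\times pT$ matrix $M$.

## Appendix B. Limit theorems for block averages

In Lemmas 9, 10 and 16, asymptotic normality holds with the variables' own covariance matrices. We use the standard fact that all $L^q$ norms, $q<\infty$, of a Gaussian polynomial of bounded degree are comparable.

**Lemma 9.** *Let $\Psi$ be an even polynomial of degree at most four in $Y\sim\mathcal N(0,\Gamma)$. Suppose that $-M\preceq\nabla^2\Psi\preceq M$ for a random matrix $M$, and put $H=\Gamma^{1/2}M\Gamma^{1/2}$. Then $\operatorname{Var}\Psi\le\mathbb E\|H\|^2$. If $\mathbb E\|H\|^2=O(1)$ and $\mathbb E\|H\|_{\rm op}^4\to0$, then $\Psi-\mathbb E\Psi$ is asymptotically normal.*

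*Proof.* Write $Y=\Gamma^{1/2}g$ with $g$ standard Gaussian. The Hessian in $g$ lies between $-H$ and $H$, so its Frobenius and operator norms are at most those of $H$. The gradient is odd and hence centered. Two applications of the Gaussian Poincaré inequality give
$$\operatorname{Var}\Psi\le\mathbb E\|\nabla_g\Psi\|^2\le\mathbb E\|H\|^2.$$
By Theorem 2.2 of Chatterjee (2009), the total variation distance between $\Psi$ and a normal variable with the same mean and variance is at most
$$2\sqrt5\,(\mathbb E\|\nabla_g\Psi\|^4)^{1/4}\,(\mathbb E\|\nabla_g^2\Psi\|_{\rm op}^4)^{1/4}/\operatorname{Var}\Psi .$$
The numerator tends to zero. This settles subsequences on which the variance stays away from zero, and the claim is trivial on those where it tends to zero. ∎

**Lemma 10.** *Assume Condition 2, and put $\tau=T^{-1/2}$ and $\eta=1/(s\sqrt K)$. Then (H) holds. If $\Phi$ is a block statistic and $v\gtrsim\tau\langle\|B_i\|^2\rangle^{1/2}+\eta$, then $\operatorname{Var}\Phi\lesssim v^2$. If also $Tv\to\infty$, then $(\Phi-\mathbb E\Phi)/v$ is asymptotically normal, jointly for any fixed number of such pairs $(\Phi,v)$.*

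*Proof.* Put $\xi_i=\sqrt sE_i$. Then $\Phi/v$ equals
$$\Psi=\sum_i\big\{\alpha_i\cdot\xi_i+K^{-1/2}\tilde Q(\xi_i)\big\},\qquad\alpha_i=\frac{B_i}{K\sqrt s\,v},\quad\tilde Q=\frac\eta vQ.$$
Let $q$ be the norm of the coefficients of $\tilde Q$, and let $x_i=\|\alpha_i\|+K^{-1/2}$. We have $q+\sum_ix_i^2\lesssim1$. If $Tv\to\infty$, we also have
$$\omega:=\max_i\|\alpha_i\|/\sqrt s+q/\sqrt K\to0.$$
These properties are preserved by fixed linear combinations. It therefore suffices to show that $\|\xi_i\|_4\lesssim1$, that $\operatorname{Var}\Psi\lesssim1$, and that $\Psi-\mathbb E\Psi$ is asymptotically normal when $\omega\to0$. The first two statements give (H), and the Cramér–Wold device gives joint normality.

*Condition 2(a), moment bounds.* Let $f$ be a function of $(\varepsilon_k)$. When the $\varepsilon_k$ are revealed one at a time, the martingale difference belonging to $\varepsilon_k$ has $L^r$ norm at most $\|D_kf\|_r$. The inequalities of Burkholder and Minkowski give
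$$\|f-\mathbb Ef\|_r^2\lesssim\sum_k\|D_kf\|_r^2,\qquad r\ge2, \tag{7}$$
with a constant depending only on $r$.

Let $\Theta=\sum_k\vartheta_k$ and $d_{ik}=s^{-1/2}\sum_{t\in\mathcal B_i}\vartheta_{t-k}$. Since $\sum_kd_{ik}=\sqrt s\,\Theta$ and $\sum_id_{ik}\le\Theta/\sqrt s$, the Cauchy–Schwarz inequality gives, for any real $y_i$,
$$\sum_k\Big(\sum_iy_id_{ik}\Big)^2\le\Theta^2\sum_iy_i^2. \tag{8}$$
Now $\hat C_i=s^{-1}\sum_{t,u\in\mathcal B_i}P_{tu}Z_tZ_u'$, where $P_{tu}=\mathbf 1_{t=u}-1/s$ and $\sum_u|P_{tu}|\le2$. By Hölder's inequality, $\|D_k\xi_i\|_4\lesssim d_{ik}$. Hence $\|\xi_i\|_4\lesssim1$ by (7) and (8). It follows that $\|D_k\Psi\|_2\lesssim\sum_ix_id_{ik}$, and a second use of (7) and (8) gives $\operatorname{Var}\Psi\lesssim1$.

*Condition 2(a), approximation.* Fix $\epsilon\in(0,1)$. Form $Z_t^\circ$ by conditioning $Z_t$ on $(\varepsilon_k)_{|k-t|\le m}$, clipping each coordinate at a fixed level, and subtracting the mean. Conditioning changes $Z_t$ by at most $\sum_{|k|>m}\vartheta_k$ in $L^8$. By uniform integrability, $m$ and the level can be chosen so that $\|Z_t-Z_t^\circ\|_8\le\epsilon$ for all $t$ and $T$. None of these operations increases $\|D_kZ_t\|_8$.

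Define $\xi_i^\circ$ and $\Psi^\circ$ from $Z^\circ$. Hölder's inequality bounds $\|D_k(\xi_i-\xi_i^\circ)\|_4$ as before, with $\vartheta_k$ replaced by $\min(\epsilon,\vartheta_k)+\epsilon\vartheta_k$. The sum $\Theta_\epsilon$ of this sequence tends to zero with $\epsilon$. By (7) and (8), first $\|\xi_i-\xi_i^\circ\|_4\lesssim\Theta_\epsilon$, and then $\operatorname{Var}(\Psi-\Psi^\circ)\lesssim\Theta_\epsilon^2$. It remains to prove normality for $\Psi^\circ$. We may thus assume that $Z$ is bounded, centered and $2m$-dependent.

*Condition 2(a), cumulants.* Up to a constant, $\Psi=\sum_i(\Psi_{1i}+\Psi_{2i})$, where
$$\Psi_{1i}=s^{-1/2}\sum_{t\in\mathcal B_i}\alpha_i\cdot(Z_tZ_t'-\mathbb EZ_tZ_t'),\qquad\Psi_{2i}=K^{-1/2}\tilde Q(\xi_i)-\sqrt s\,\alpha_i\cdot\bar Z_i\bar Z_i'.$$
For each fixed $r\ge3$, (7) gives $\|\Psi_{1i}\|_r+\|\Psi_{2i}\|_r\lesssim x_i$ and $\|\Psi_{2i}\|_r\lesssim\omega$.

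Expand the $r$th cumulant of $\Psi$ by multilinearity. A joint cumulant vanishes unless its block indices lie within $2mr$ of each other. The terms containing some $\Psi_{2i}$ therefore sum to $O(\omega\sum_ix_i^2)=o(1)$. The remaining terms form the $r$th cumulant of $\sum_i\Psi_{1i}$. Expanding this over time points bounds it by a multiple of
$$\sum_is(\|\alpha_i\|/\sqrt s)^r\lesssim\omega^{r-2}.$$
All cumulants of order at least three tend to zero, which proves normality.

*Condition 2(b).* Here $\sum_j\|\Gamma_{[ij]}\|^2\lesssim s$, so all moments of $\xi_i$ are bounded. Let $z_{i,ab}$ be the gradient of $\xi_{i,ab}$ with respect to $Y$. It is supported on block $i$ and equals $s^{-1/2}$ times a bounded linear image of $Y_{[i]}$. Let $J$ have the columns $z_{i,ab}$, and let $D$ be block diagonal with blocks $d_iI_{ps}$, where
$$d_i=s^{-1/2}\big(\|\alpha_i\|+qK^{-1/2}\|\xi_i\|\big).$$
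By the chain rule, Lemma 9 applies with $M$ a constant multiple of $D+qK^{-1/2}JJ'$. In both the Frobenius and the operator norm, $H$ is thus bounded by a multiple of $n(\Gamma)$, where
$$n(\Sigma)=\|D^{1/2}\Sigma D^{1/2}\|+qK^{-1/2}\|J'\Sigma J\|$$
is computed in the same norm.

Suppose first that $\Sigma$ is symmetric and $\sum_j\|\Sigma_{[ij]}\|^2\le\epsilon^2s$ for all $i$. The squared Frobenius norm of $D^{1/2}\Sigma D^{1/2}$ is $\sum_{i,j}d_id_j\|\Sigma_{[ij]}\|^2$. Its $L^2$ norm is at most $\epsilon^2s\sum_i\|d_i\|_4^2\lesssim\epsilon^2$. The covariance matrix of the Gaussian vector $(z_{i,ab},z_{j,kl})$ has Frobenius norm $O(s^{-1/2})$, so
$$\|z_{i,ab}'\Sigma z_{j,kl}\|_4\lesssim s^{-1/2}\|\Sigma_{[ij]}\|.$$
Hence the Frobenius version of $n(\Sigma)$ is $O(\epsilon)$ in $L^4$. Taking $\Sigma=\Gamma$ gives $\operatorname{Var}\Psi\lesssim1$.

Suppose next that $\|\Sigma\|_{\rm op}\lesssim1$. The operator version of $n(\Sigma)$ is then at most a multiple of $\max_id_i+qK^{-1/2}\max_{i,a,b}\|z_{i,ab}\|^2$. Its $L^4$ norm is $O(\omega+qK^{-1/4})=O(\omega+\sqrt\omega)$.

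Split the covariance matrix of $Z$ into lags at most $m$ and lags above $m$, and apply block centering to both parts. This writes $\Gamma$ as a matrix of the second kind plus a matrix of the first kind, with $\epsilon\to0$ as $m\to\infty$. So $\mathbb E\|H\|_{\rm op}^4\to0$ when $\omega\to0$, and Lemma 9 applies. ∎

**Lemma 11.** *Let $a\neq b$, and suppose that $Z$ has finite eighth moments.*

(i) *If Condition 3(a) holds or $Z$ is Gaussian, then $\operatorname{Var}\chi_{ab}\gtrsim1/(Ks^2)$.*

(ii) *Under Condition 3(a), $\operatorname{Var}\langle x_iE_{i,ab}\rangle\gtrsim\langle x_i^2\rangle/T$ for deterministic $x_i$.*

(iii) *Under Condition 3(a) with Gaussian $\nu$, $\operatorname{Var}\ell_{ab}\gtrsim1/(Ks^2)$.*

*Proof.* Under Condition 3(a), apply Bessel's inequality with the following orthogonal families. Here $t,u\in\mathcal B_i$, with $t\ne u$ in (i) and (iii).

| Part | Test variable | Coefficient of the matching monomial in $Z$ |
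|---|---|---|
| (i) | $\nu_t^{(a)}\nu_u^{(a)}\nu_t^{(b)}\nu_u^{(b)}$, $t<u$ | $-(8P_{tt}^2+16P_{tu}^2)/(Ks^2)$ |
| (ii) | $\nu_t^{(a)}\nu_u^{(b)}$ | $x_iP_{tu}/T$ |
| (iii) | $\{(\nu_t^{(a)})^2-\mathbb E(\nu_t^{(a)})^2\}\nu_u^{(a)}\nu_u^{(b)}$ | $(P_{tt}^2+2P_{tu}^2)/(Ks^2)$ |

Each test variable is orthogonal to every other monomial of the statistic. The variance is therefore at least a constant times the sum of the squared coefficients. Since $P_{tt}\ge1/2$ and $\sum_{t,u}P_{tu}^2=s-1$, the three bounds follow.

Now let $Z$ be Gaussian. The Wiener chaos component of $\chi_{ab}$ of degree four in $Y^{(a)}$ is that of $\langle\hat C_{i,aa}^2\rangle$. For centered jointly Gaussian vectors $x,y$ with cross-covariance $B$, the fourth chaos components of $\|x\|^4$ and $\|y\|^4$ have covariance $8\|B\|^4+16\|BB'\|^2\ge0$. Keep only the terms with equal block indices, and use $\|\Gamma_i^{(a)}\|^2\ge sc_{i,a}^2$. This gives
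$$\operatorname{Var}\chi_{ab}\ge\frac{8\langle c_{i,a}^4\rangle}{Ks^2}\ge\frac8{Ks^2}.\qquad∎$$

## Appendix C. Consistency

Define $\Xi=\langle N_i\otimes N_i-\mathbb E(E_i\otimes E_i)\rangle$ and
$$\hat g_{ab}=\langle S_{i,ab}(S_{i,aa}-S_{i,bb})\rangle,\qquad\hat h_{ab}=\langle(S_{i,aa}-S_{i,bb})^2-4S_{i,ab}^2\rangle. \tag{9}$$

**Lemma 12.** *Under (H), $R=I_p-\bar E/2+O_p(\tau^2)$ with $\bar E=O_p(\tau)$, and*
$$\langle(c_{i,a}-c_{i,b})N_i\rangle=O_p(\sigma_{ab}),\qquad\Xi=O_p(\eta), \tag{10}$$
$$\hat g_{ab}=\ell_{ab}+\tfrac12h_{ab}\bar E_{ab}+O_p(\tau^2),\qquad\hat h_{ab}=\chi_{ab}+O_p(\tau^2). \tag{11}$$

*Proof.* The first claim is Taylor's formula. Write $N_i=RE_iR+(RC_iR-C_i)$. The second term is $\sum_kc_{i,k}M_k$, with matrices $M_k=O_p(\tau)$ that do not depend on $i$. The first bound in (10) follows from (H) and (5).

Since $\langle c_{i,k}E_i\rangle=O_p(\tau)$, the $M_k$ contribute $O_p(\tau^2)$ to $\langle N_i\otimes N_i\rangle$. Replacing $RE_iR$ by $E_i$ in what remains costs $O_p(\tau\cdot\eta^2/\tau^2)$. Both errors are $O_p(\eta)$, which proves (10).

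Put $\delta=R-I_p$. The average $\langle\hat C_i\otimes\hat C_i\rangle$ is within $O_p(\tau)$ of its bounded expectation. Up to $O_p(\tau^2)$, we may therefore expand (9) to first order in $\delta$ and replace the coefficients of $\delta$ by their expectations. By (4), the first-order term is $(\mu_{ab}-\mu_{ba})\delta_{ab}$ for $\hat g_{ab}$, and $4\mu_{ab}\delta_{aa}+4\mu_{ba}\delta_{bb}$ for $\hat h_{ab}$. Substituting $\delta=-\bar E/2+O_p(\tau^2)$ gives (11). ∎

For orthogonal $U$, let
$$w_{ab}(U)=\sum_jU_{ja}^2U_{jb}^2,\qquad w(U)=\sum_{a<b}w_{ab}(U).$$
The continuous function $w$ vanishes exactly at the signed permutation matrices. Also,
$$w(U)\le\tfrac12\sum_j(1-U_{jj}^4)\le\sum_j(1-U_{jj}^2)\le\|U-I_p\|^2. \tag{12}$$

**Lemma 13.** *Assume (H). The function $f(U)=\langle\mathbb E\|\operatorname{diag}(U\hat C_iU')\|^2\rangle$ satisfies*
$$f(U)=f(I_p)-\sum_{a<b}h_{ab}w_{ab}(U). \tag{13}$$
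*There is a variable $\Lambda=O_p(1)$ such that, simultaneously for all orthogonal $U$,*
$$\Big|F(U)-F(I_p)+\sum_{a<b}h_{ab}w_{ab}(U)\Big|\le\Lambda\sum_{a<b}\sigma_{ab}\sqrt{w_{ab}(U)}. \tag{14}$$

*Proof.* By (4),
$$f(U)=\sum_a\langle\mathbb E\hat C_{i,aa}^2\rangle\sum_jU_{ja}^4+\sum_{a<b}\langle\mathbb E(2\hat C_{i,aa}\hat C_{i,bb}+4\hat C_{i,ab}^2)\rangle\,w_{ab}(U).$$
Orthogonality gives $\sum_jU_{ja}^4=1-\sum_{b\ne a}w_{ab}(U)$, which proves (13).

Put $\pi_{klmn}(U)=\sum_jU_{jk}U_{jl}U_{jm}U_{jn}$. If two of its indices $a,b$ are distinct, the Cauchy–Schwarz inequality gives $|\pi_{klmn}|\le\sqrt{w_{ab}}$. Expanding $S_i=C_i+N_i$ yields
$$F(U)-f(U)=2\sum_{k,l,m}\langle c_{i,k}N_{i,lm}\rangle\pi_{kklm}(U)+\sum_{k,l,m,n}\Xi_{kl,mn}\pi_{klmn}(U).$$
In the first sum, write $c_{i,k}=c_{i,l}+(c_{i,k}-c_{i,l})$. The part with $c_{i,l}$ does not depend on $U$, because $\sum_k\pi_{kklm}=\mathbf 1_{l=m}$. By (10), each remaining term has $k\ne l$ and is bounded by $O_p(\sigma_{kl})\sqrt{w_{kl}(U)}$.

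In the second sum, $\Xi=O_p(\eta)$ and $|\pi_{klmn}(U)-\pi_{klmn}(I_p)|\le\sum_{a<b}\sqrt{w_{ab}(U)}$. Subtracting the value at $I_p$ gives (14). ∎

Since $\Lambda\tau\sqrt{h^+w}\le\frac12h^+w+\frac12\Lambda^2\tau^2$, (14) implies
$$0\le F(\hat U)-F(I_p)\le-\frac12\sum_{a<b}h_{ab}^+w_{ab}(\hat U)+h_*^-w(\hat U)+O_p(\tau^2)+O_p(\eta)\sqrt{w(\hat U)}. \tag{15}$$
Let $J_{ab}$ be the rotation by $\pi/4$ in the $(a,b)$ plane. Direct calculation and (14) give
$$F(J_{ab})-F(I_p)=-\tfrac12\hat h_{ab}=-\tfrac12h_{ab}+O_p(\sigma_{ab}). \tag{16}$$

**Lemma 14.** *Assume (H).*

(i) *If $h_*/\eta\to\infty$, then NSS-JD is consistent and $\sum_{a<b}h_{ab}w_{ab}(\hat U)=O_p(\tau^2)+o_p(\eta)$.*

(ii) *If $h_*/\eta\to-\infty$, then $\|\hat V-I_p\|^2\ge\frac12-o_p(1)$.*

(iii) *If $h_*=O(\eta)$, $\tau^2=o(\eta)$ and NSS-JD is consistent, then $\mathbb P(\chi_{ab}<-\eta)\to0$ for all $a\ne b$.*

*Proof.* Recall that $\hat V=\hat U+O_p(\tau)$.

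(i) By (15), $h_*w(\hat U)=O_p(\eta)$, so $w(\hat U)=o_p(1)$. By compactness, $\hat U$ approaches the set of signed permutation matrices. The choice of $\hat G$ then forces $\hat V\to I_p$. Using (15) again gives the stated bound.

(ii) Apply $F(J_{ab})\le F(\hat U)$ to a pair attaining $h_*$. By (15) and (16), $|h_*|/2\le|h_*|w(\hat U)+O_p(\eta)$. Now use (12).

(iii) The right side of (15) is at most $o_p(\eta)$. Thus $\hat h_{ab}\ge-o_p(\eta)$ by (16), and (11) completes the proof. ∎

**Proof of Theorem 5.** Take $\tau$ and $\eta$ as in Lemma 10. Parts 1 and 2 are Lemma 14(i) and (ii).

For part 3, suppose that the estimator is consistent but $h_*/\eta\not\to\infty$. By part 2, we can pass to a subsequence on which $h_*=h_{ab}=O(\eta)$ for a fixed pair $(a,b)$. We may also assume that $K$ either tends to infinity or is constant.

*The case $K\to\infty$.* Here $\tau^2=o(\eta)$, $\sigma_{ab}\asymp\eta$ and $T\eta\to\infty$. By Lemmas 10 and 11(i), $(\chi_{ab}-h_{ab})/\eta$ is asymptotically normal with variance bounded away from zero. This contradicts Lemma 14(iii).

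*The case of constant $K$.* Condition 3(a) holds, so $K\ge2$. We have $\eta\asymp\tau^2\asymp1/s$, $N_i=O_p(\tau)$ and $\Delta_{ab}=O(\tau)$. From (15) and $w_{kl}(\hat U)\ge\hat U_{kk}^2\hat U_{kl}^2$, we get $\Delta_{kl}\hat U_{kl}=O_p(\tau)$ for all $k\ne l$. Since $\hat U\to I_p$, it follows that
$$\sum_k\hat U_{ak}^2(c_{i,k}-c_{i,a})=o_p(\tau),\qquad\sum_k\hat U_{ak}\hat U_{bk}(c_{i,k}-c_{i,a})=o_p(\tau),$$
and likewise with $a$ and $b$ exchanged. Hence the entries $aa$, $bb$ and $ab$ of $\hat US_i\hat U'$ differ from those of $S_i$ by $o_p(\tau)$. Both $S_{i,aa}-S_{i,bb}$ and $S_{i,ab}$ are $O_p(\tau)$. So $F(J_{ab}\hat U)\le F(\hat U)$ implies
$$s\hat h_{ab}\ge-o_p(1). \tag{17}$$

On the other hand, $N_i=E_i-\frac12(\bar EC_i+C_i\bar E)+o_p(\tau)$. By Lemma 10, along a further subsequence, the vectors $\sqrt s(S_{i,aa}-S_{i,bb})_{i\le K}$ and $\sqrt s(S_{i,ab})_{i\le K}$ converge to jointly Gaussian vectors $x$ and $y$. These are independent by (4).

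The limit of $\sqrt s(E_{i,ab})_{i\le K}$ is nonsingular by Lemma 11(ii), and $y$ is its image under a linear map of rank at least $K-1\ge1$. Thus $\|y\|$ has unbounded support. The limit $(\|x\|^2-4\|y\|^2)/K$ of $s\hat h_{ab}$ is then negative with positive probability, contradicting (17). ∎

## Appendix D. Asymptotic normality

**Lemma 15.** *Assume (H), Condition 4 and $h_*/\eta\to\infty$. Put $r_{ab}=\sigma_{ab}/h_{ab}$ for $a\neq b$, and $r_{aa}=\max_{b\ne a}r_{ab}$. Then $(\hat V-I_p)_{ab}=L_{ab}+o_p(r_{ab})$ for all $a,b$.*

*Proof.* The assumptions give $r_{ab}\to0$, $\tau\lesssim r_{ab}$ and $\tau^2=o(\sigma_{ab})$. Write $U=\hat U$, set $h_{kk}=0$, and define
$$\theta=\|U-I_p\|,\qquad\beta=\max_{k\ne l}|U_{kl}|/r_{kl},\qquad\epsilon=\max_{k\ne l}h_{kl}U_{kl}^2 .$$
Lemma 14(i) and $w_{kl}(U)\ge U_{kk}^2U_{kl}^2$ show that
$$\theta=o_p(1),\qquad\epsilon=o_p(\sigma_{ab})\quad\text{for every }a\ne b. \tag{18}$$

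Fix $a\ne b$, and let $u'$ and $v'$ be rows $a$ and $b$ of $U$. Differentiating $F$ along a rotation of these two rows gives
$$0=\langle u'S_iv\,(u'S_iu-v'S_iv)\rangle=\psi(U)+\zeta(U).$$
Here $\psi$ is obtained by differentiating $f$ in the same way, and $\zeta$ is the remainder. By (13),
$$\psi(U)=-\frac12\sum_{k\ne l}h_{kl}u_kv_k(u_l^2-v_l^2).$$

*The random term.* Since $\sum_ku_kv_k=\sum_k(u_k^2-v_k^2)=0$,
$$\begin{aligned}\zeta(U)={}&\sum_ku_kv_k\big\langle(c_{i,k}-c_{i,a})(u'N_iu-v'N_iv)\big\rangle+\sum_k(u_k^2-v_k^2)\big\langle(c_{i,k}-c_{i,a})u'N_iv\big\rangle\\&+\sum_{k,l,m,n}\Xi_{kl,mn}u_kv_l(u_mu_n-v_mv_n).\end{aligned}$$
The terms with $k=a$ in the first two sums vanish. By (10), the terms with $k=b$ and the last sum are polynomials in $U$ with coefficients $O_p(\sigma_{ab})$. They differ from their values at $I_p$ by $o_p(\sigma_{ab})$.

A term with $k\notin\{a,b\}$ vanishes at $I_p$ and is $O_p(1)\,\sigma_{ak}(u_k^2+v_k^2)$ at $U$. By (5) and (18),
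$$\sigma_{ak}(u_k^2+v_k^2)\lesssim(r_{ak}+r_{bk})\epsilon+\sigma_{ab}\theta^2=o_p(\sigma_{ab}).$$
Since $\zeta(I_p)=\hat g_{ab}$, we obtain
$$\zeta(U)=\hat g_{ab}+o_p(\sigma_{ab}),\qquad\hat g_{ab}=O_p(\sigma_{ab}). \tag{19}$$

*The population term.* For $k\notin\{a,b\}$ we claim that
$$h_{ak}|u_kv_k|\lesssim\theta\beta\sigma_{ab}+\epsilon. \tag{20}$$
By Condition 4, either $h_{ak}\lesssim h_{ab}$ or $h_{ak}\lesssim h_{bk}$. In the first case the left side is at most $\theta\beta\sigma_{ak}\lesssim\theta\beta\sigma_{ab}$. In the second it is at most a multiple of $(h_{ak}u_k^2\,h_{bk}v_k^2)^{1/2}\le\epsilon$.

Now consider the terms $h_{kl}u_kv_ku_l^2$ with $k\ne l$.

- For $(k,l)=(b,a)$, the term is $h_{ab}U_{ab}+O(\theta\beta\sigma_{ab})$.
- For $l=a$ and $k\ne b$, it is bounded by (20).
- For $l\ne a$, use $h_{kl}\lesssim h_{al}+h_{ak}$. The part with $h_{al}$ is at most $\epsilon$. The part with $h_{ak}$ is zero if $k=a$, is at most $\theta^2\beta\sigma_{ab}$ if $k=b$, and is bounded by (20) otherwise.

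The terms $h_{kl}u_kv_kv_l^2$ are treated by exchanging $a$ and $b$. Together with (19), this gives
$$\tfrac12(U_{ab}-U_{ba})=\hat g_{ab}/h_{ab}+(1+\beta)\,o_p(r_{ab}). \tag{21}$$

*Solving the equations.* Condition 4 gives $\min(r_{ak},r_{bk})\lesssim r_{ab}$ for $k\notin\{a,b\}$. The identity $u'v=0$ therefore implies $|U_{ab}+U_{ba}|\lesssim\theta\beta r_{ab}$. Insert this in (21), divide by $r_{ab}$, and maximize over pairs. We get $\beta\le O_p(1)+o_p(1)\beta$, so $\beta=O_p(1)$. By (11),
$$U_{ab}=L_{ab}+\tfrac12\bar E_{ab}+o_p(r_{ab}).$$
With probability tending to one, we also have $0\le1-U_{aa}\le\sum_{b\ne a}U_{ab}^2=O_p(r_{aa}^2)$. The lemma follows because $\hat V=UR=U-\bar E/2+o_p(\tau)$. ∎

**Proof of Theorem 6.** With $\tau$ and $\eta$ from Lemma 10, the rates in Lemma 15 are those of the theorem. This gives the expansion. Apply Lemma 10 jointly to the $\ell_{ab}$, with $v=\sigma_{ab}$, and to the $L_{aa}$, with $v=r_{aa}$. The requirement $Tv\to\infty$ holds because $\tau^2=o(\sigma_{ab})$ and $r_{aa}\gtrsim\tau$. This proves asymptotic normality.

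For the last claim, note that $\langle(c_{i,a}-c_{i,b}-\mu_{ab})^2\rangle\ge\Delta_{ab}^2$, since $\langle c_{i,a}-c_{i,b}\rangle=0$. By Lemma 11(ii), the first term of (6) has standard deviation $\gtrsim\tau\Delta_{ab}$. By Lemma 10, the second has standard deviation $\lesssim\eta$. Hence $\tau\Delta_{ab}\lesssim\|\ell_{ab}\|_2+\eta$. Lemma 11(iii) gives $\eta\lesssim\|\ell_{ab}\|_2$, so $\|\ell_{ab}\|_2\asymp\sigma_{ab}$. ∎

## Appendix E. Extension to arbitrary Gaussian dependence

In this appendix, $\tau=\|\Gamma\|/T$ and $\lambda=\|\Gamma\|_{\rm op}/T$.

**Lemma 16.** *Let $Z$ be Gaussian with bounded $c_{i,a}$. Every block statistic satisfies $\operatorname{Var}\Phi\lesssim\tau^2$. If $\tau=O(v)$ and $\lambda=o(v)$, any fixed number of variables $(\Phi-\mathbb E\Phi)/v$ are jointly asymptotically normal. If $\tau\to0$, then (H) holds with $\eta=\tau$.*

*Proof.* Put $d_i=1+\|Y_{[i]}\|^2/s$. Its mean is bounded, and hence so are all its moments. As functions of $Y_{[i]}$, the entries of $E_i$ are $O(d_i)$, have gradients of norm $O(\sqrt{d_i/s})$, and have Hessians of operator norm $O(1/s)$. So Lemma 9 applies to $\Phi$ with $M$ a multiple of $D/T$, where $D$ is block diagonal with blocks $d_iI_{ps}$. The identity
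$$\|\Gamma^{1/2}D\Gamma^{1/2}\|^2=\sum_{i,j}d_id_j\|\Gamma_{[ij]}\|^2$$
gives $\mathbb E\|H\|^2\lesssim\tau^2$.

For any $m>0$ we have $D\preceq mI+D^2/m$. Applying the same identity to $D^2$ gives
$$(\mathbb E\|H\|_{\rm op}^4)^{1/4}\lesssim m\lambda+\tau/m .$$
With $m=\sqrt{\tau/\lambda}$, the right side is $2\sqrt{\lambda\tau}=o(v)$. Lemma 9 and the Cramér–Wold device prove normality. Property (H) follows from the variance bound and $\mathbb E\|E_i\|^2\lesssim1$. ∎

**Proof of Theorem 7.** Suppose that $\tau\to0$. By Lemma 16, Lemmas 14(i) and 15 apply with $\eta=\tau$ and $r_{ab}\asymp\tau$. They give consistency and $\hat V-I_p=L+o_p(\tau)$. The entries of $L$ are centered block statistics, so Lemma 16 also proves sufficiency in part 2.

The converse statements do not use the assumption on $h_*$. When $\bar C$ is invertible, $\hat V\bar C\hat V'=I_p$, and so $\bar C=(\hat V'\hat V)^{-1}$. If $\lambda_j$ are the eigenvalues of $\Gamma/T$ and $g_j$ are independent standard normal variables, then
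$$\operatorname{tr}\bar E\overset d=\sum_j\lambda_j(g_j^2-1).$$
This variable has variance $2\tau^2$, third moment $8\sum_j\lambda_j^3$, and fourth moment at most $60\tau^4$. The Paley–Zygmund inequality gives
$$\mathbb P(|\operatorname{tr}\bar E|\ge\tau)\ge1/60. \tag{22}$$
Consistency implies $\bar E=o_p(1)$, and hence $\tau\to0$.

If $(\hat V-I_p)/v$ is asymptotically normal, then so is
$$\operatorname{tr}\bar E/v=-2\operatorname{tr}(\hat V-I_p)/v+o_p(1).$$
Tightness and (22) give $\tau=O(v)$. The fourth moments of $\operatorname{tr}\bar E/v$ are then bounded, so its third moments tend to zero. Thus $(\lambda/v)^3\le\sum_j(\lambda_j/v)^3\to0$. ∎

**Proof of Corollary 8.** Sufficiency is Theorem 7 with $v=K^{-1/2}$. Conversely, suppose that $\sqrt K(\hat V-I_p)$ is asymptotically normal. The preceding proof gives both conditions on $\Gamma$. Since $\operatorname{tr}\Gamma=pT$ implies $\|\Gamma\|^2\ge pT$, property (H) holds with $\eta=\tau\asymp K^{-1/2}$.

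By (2), $h_*\ge0$ and Condition 4 holds. If $h_{ab}=O(\eta)$ along a subsequence, then Lemmas 16 and 11(i) contradict Lemma 14(iii). Hence $h_*/\eta\to\infty$, and Lemma 15 gives
$$h_{ab}\sqrt K\,\hat V_{ab}=\sqrt K\,\ell_{ab}+o_p(1).$$
The eigenvalue assumption means that, in distribution, $Z$ satisfies Condition 3(a) with Gaussian $\nu$. By Lemmas 16 and 11(iii), the right side is asymptotically normal with variance bounded away from zero. Since $\sqrt K\hat V_{ab}$ is tight, $h_{ab}$ cannot tend to zero along any subsequence. ∎
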